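\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\mc}{\mathcal{C}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Geodesic Currents and the Cluster Category of a Marked Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A character of the cluster category $\mc_{(S,M)}$ of a marked surface without
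punctures is a real-valued length function on its coherent functors. Objects
give characters, and so do rank functions in the sense of Chuang and Lazarev.
We classify all characters: each one is, in a unique way, the sum of a geodesic
current on $(S,M)$ and a weighted family of band objects. Under this
correspondence the dimension of $\Ext^1$ becomes Bonahon's intersection form,
with an explicit correction in the homogeneous tubes, and the characters without
self-extensions are the measured laminations. We deduce a complete list of the
rank functions on $\mc_{(S,M)}$, and we show that the triangle inequality for
all triangles of $\mc_{(S,M)}$ reduces to the smoothing of single crossings.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface with non-empty boundary, and let
$M$ be a finite subset of the boundary which meets every boundary component. We
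exclude the disc with at most three marked points, and we work over an
algebraically closed field $k$. Br\"ustle and Zhang \cite{BZ} showed that the
indecomposable objects of the cluster category $\mc=\mc_{(S,M)}$ of \cite{A} are
string objects, given by curves between marked points, and band objects, given
by closed curves with a parameter. They also showed that the indecomposable
rigid objects are the arcs. By \cite{ZZZ}, the dimension of $\Ext^1$ between two
string objects is the intersection number of the curves.

In the geometry of surfaces, weighted curves are a dense subset of Bonahon's
space of geodesic currents \cite{Bo1,Bo2}, which also contains the measured
laminations and the invariant measures of the geodesic flow. The purpose of this
paper is to recover this whole space from the category $\mc$.

A $k$-linear functor $\mc\to\Mod k$ is \emph{coherent} if it is the cokernel of
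a morphism between representable functors. These functors form an abelian
category $\coh\mc$. A \emph{character} of $\mc$ is a function
$\chi:\coh\mc\to\RR_{\ge0}$ which is additive on short exact sequences.
Characters form a convex cone, with the topology of pointwise convergence. An
object $X$ has the character $\chi_X(F)=\dim F(X)$. If $X$ is indecomposable and
$S_X$ is the simple functor at $X$, we call $m_X(\chi)=\chi(S_X)$ the
\emph{multiplicity} of $X$ in $\chi$.

Characters with integer values decompose into irreducible ones and correspond to
endofinite objects; this is the theory of Crawley-Boevey \cite{CB2}, developed
for triangulated categories in \cite{Kr2,CGMZ}. It does not apply to real
values, and we shall see that $\mc$ usually has uncountably many extremal
characters which are not proportional to integral ones.

A \emph{current} on $(S,M)$ is an invariant Radon measure on the geodesics of
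the universal cover, where geodesics may end at marked points or at infinity
(Section \ref{s3}). Each object $X$ has a counting current $\mu_X$. We write
$\|X\|$ for its size with respect to a fixed triangulation (Section \ref{s2}).

\begin{thm}\label{main}
There is a unique continuous linear map $\mu\mapsto\chi_\mu$ from the cone of
currents on $(S,M)$ to the cone of characters of $\mc_{(S,M)}$ which sends
$\mu_\gamma$ to $\chi_\gamma$ for every string object $\gamma$. Moreover:
\begin{itemize}
\item[(1)] It is a homeomorphism onto the set of characters in which every band
object has multiplicity zero.
\item[(2)] The characters of $\mc_{(S,M)}$ are precisely the sums
$$\chi_\mu+\sum_B m_B\,\chi_B,$$
where $\mu$ is a current, $B$ runs through the band objects, $m_B\ge0$ and
$\sum_B m_B\|B\|<\infty$. The current and the coefficients are unique.
\end{itemize}
\end{thm}

Call a current \emph{interior} if it is carried by the geodesics with both ends
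at infinity. These are the geodesic currents of $S$ in the usual sense.

\begin{cor}\label{extremal}
The extremal rays of the cone of characters are given by the string objects, the
band objects and the ergodic interior currents.
\end{cor}

For the character $\chi$ in Theorem \ref{main}(2) we put
$\mu(\chi)=\mu+\sum_B m_B\mu_B$. If two band objects $B,B'$ lie in the same
tube, let $\langle B,B'\rangle$ be the smaller of their quasi-lengths, and
otherwise let $\langle B,B'\rangle=0$. We denote the intersection form on
currents by $i$.

\begin{thm}\label{ext}
There is a unique bilinear pairing $e$ on characters which is continuous in each
variable and satisfies $e(\chi_X,\chi_Y)=\dim\Ext^1_\mc(X,Y)$ for all objects
$X,Y$. It is given by
$$e(\chi,\chi')=i\bigl(\mu(\chi),\mu(\chi')\bigr)
+2\sum_{B,B'}\langle B,B'\rangle\, m_B(\chi)\,m_{B'}(\chi').$$
\end{thm}

The correspondence between rigid objects and arcs then takes the following form.
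A \emph{measured lamination} is a current whose support contains no two crossing
geodesics.

\begin{thm}\label{rigid}
For a character $\chi$ of $\mc_{(S,M)}$ the following are equivalent:
\begin{itemize}
\item[(1)] $e(\chi,\chi)=0$.
\item[(2)] $\chi=\chi_\mu$ for a measured lamination $\mu$.
\item[(3)] $\chi$ is a limit of positive multiples of characters of rigid
objects.
\end{itemize}
\end{thm}

Our last two results can be stated without functors. A real function $\rho$ on
the isoclasses of objects of $\mc$ is \emph{subadditive} if it is additive on
direct sums and $\rho(Y)\le\rho(X)+\rho(Z)$ for every triangle
$X\to Y\to Z\to X[1]$. It is a \emph{rank function} in the sense of Chuang and
Lazarev \cite{CL} if it is also non-negative and $\rho(X[1])=\rho(X)$ for all
$X$.

\begin{thm}\label{rank}
The rank functions on $\mc_{(S,M)}$ are precisely the functions
$$\rho(Y)=i(\mu,\mu_Y)+\sum_X m_X\dim\Ext^1_\mc(X,Y).$$
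Here $\mu$ is an interior current, $X$ runs through the indecomposable objects
which are periodic under $[1]$, $m_{X[1]}=m_X\ge0$ and $\sum_Xm_X\|X\|<\infty$.
These data are determined by $\rho$. In particular, the rank functions which are
additive on all AR-triangles are in bijection with the interior currents.
\end{thm}

\begin{thm}\label{smooth}
Let $\rho$ be a real function on the string objects, with value zero assigned to
the boundary segments. Then $\rho$ extends to a subadditive function on
$\mc_{(S,M)}$ if and only if
$$\rho(\gamma')+\rho(\delta')\le\rho(\gamma)+\rho(\delta)$$
whenever $\gamma,\delta$ lift to the diagonals, and $\gamma',\delta'$ to two
opposite sides, of a quadrilateral with marked vertices in the universal cover.
In this case exactly one such extension is additive on the AR-triangles of band
objects.
\end{thm}

For instance, the logarithms of the lambda lengths at any point of the decorated
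Teichm\"uller space extend to a subadditive function (Example \ref{lambda}).

The closest earlier work is that of Elek \cite{E}, who studied limits of finite
dimensional modules through their Sylvester rank functions. For string algebras
over finite fields he proved, with ideas from the theory of graph limits, that
the modules form a hyperfinite family and are approximately determined by their
rank functions. We start instead from an arbitrary character and identify it
geometrically. On the topological side, Mart\'inez-Granado and Thurston
\cite{MT} characterize by smoothing inequalities the functions on closed curves
which are intersection numbers with a current; Theorems \ref{rank} and
\ref{smooth} are categorical counterparts of their result. Laminations with
integer weights are related to modules in \cite{GLS}. Our proofs use the
functorial filtrations of Gelfand and Ponomarev \cite{GP}, the description of
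currents on free groups by frequencies of words \cite{Ka}, and the approximation
by Dehn twists which Yurikusa \cite{Y} applied to $g$-vectors.

The results are limited to surfaces without punctures, and they depend on the
classification of the indecomposable objects. They say nothing about wild
cluster categories. In particular, we make no progress on the reachability of
rigid objects for general quivers with potential.

Section \ref{s2} contains the facts on $\mc$ and its coherent functors that we
need, and Section \ref{s3} does the same for currents. Theorem \ref{main} is
proved in Section \ref{s4}. Extensions are treated in Section \ref{s5}, and
subadditive functions in Section \ref{s6}.

\section{Characters of $\mc_{(S,M)}$}\label{s2}

By a \emph{curve} we mean a path between marked points, up to homotopy and
reversal, which is neither contractible nor a boundary segment. We fix a
triangulation $\Gamma$ with internal arcs $\tau_1,\dots,\tau_n$, and we put
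$T=\tau_1\oplus\dots\oplus\tau_n$. The Jacobian algebra $A$ of $\Gamma$ is a
finite dimensional string algebra \cite{ABCP}. Its vertices are the $\tau_i$,
its arrows are the corners of triangles between two internal arcs, and the
product of two arrows of the same triangle is zero.

\subsection{String and band objects}
We collect the known results on $\mc$.

\begin{thm}[\cite{BZ,ZZZ}]\label{known}
The category $\mc$ is $\Hom$-finite, Krull-Schmidt and $2$-Calabi-Yau, with
AR-translation $[1]$.
\begin{itemize}
\item[(1)] The functor $H=\Ext^1_\mc(T,-)$ induces an equivalence
$\mc/[\add T]\to\Mod A$.
\item[(2)] The indecomposable objects are the string objects and the band
objects. The string objects are the curves $\gamma$, and $H\gamma$ is the string
module of the sequence of arcs crossed by $\gamma$.
\item[(3)] The band objects form homogeneous tubes $B_1,B_2,\dots$, with
AR-triangles $B_r\to B_{r-1}\oplus B_{r+1}\to B_r\to B_r[1]$, where $B_0=0$.
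Each tube belongs to a primitive closed curve $b$ and a scalar
$\lambda\in k^*$, and $HB_r$ is the band module of $b$ with a Jordan block of
size $r$ and eigenvalue $\lambda$. The functor $H$ sends these triangles to
AR-sequences.
\item[(4)] The AR-triangle starting in a curve $\gamma$ is
$\gamma\to{}_s\gamma\oplus\gamma_e\to{}_s\gamma_e\to\gamma[1]$. The indices mean
that the starting point or the ending point is moved to the next marked point
along the oriented boundary, and boundary segments are zero.
\item[(5)] For curves $\gamma,\delta$, the dimension of
$\Ext^1_\mc(\gamma,\delta)$ is their minimal intersection number. When
$\gamma=\delta$, each self-crossing is counted twice.
\end{itemize}
\end{thm}

\subsection{Coherent functors}
We write $h^X=\Hom_\mc(X,-)$ and $\bar h^X=\Hom_A(HX,H-)$. The functor
$\bar h^X$ is coherent, being the cokernel of $h^{T'}\to h^X$ for a left
$\add T$-approximation $X\to T'$. For $X$ indecomposable, the simple functor
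$S_X=h^X/\rad(X,-)$ is coherent because $\mc$ has AR-triangles.

\begin{lem}\label{filtration}
Let $\mathcal X$ be a finite set of indecomposable objects. Every coherent
functor $F$ has a finite filtration in $\coh\mc$ whose factors either vanish on
$\mathcal X$ or are of the form $S_X$ with $X\in\mathcal X$. Consequently, for
any character $\chi$ and any set $\mathcal Y$ of indecomposable objects,
$\chi-\sum_{X\in\mathcal Y}m_X(\chi)\chi_X$ is a character.
\end{lem}
\begin{proof}
A non-zero element of $F(X)$ gives a non-zero morphism $h^X\to F$, whose kernel
lies in $\rad(X,-)$. The images $F''\subset F'$ of $\rad(X,-)\subset h^X$ are
therefore coherent with $F'/F''\cong S_X$. The first claim follows by induction
on $\sum_{X\in\mathcal X}\dim F(X)$. The factor $S_X$ occurs $\dim F(X)$ times,
so $\chi(F)\ge\sum_{X\in\mathcal X}m_X(\chi)\dim F(X)$. Letting $\mathcal X$ run
through the finite subsets of $\mathcal Y$ gives the second claim.
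\end{proof}

Let $K$ be the Grothendieck group of $\coh\mc$. A character is a homomorphism
$K\to\RR$ which is non-negative on the classes of functors.

\begin{lem}\label{K}
The group $K$ is generated by the classes of the $S_{\tau_i}$ and of the
$\bar h^X$ with $X$ indecomposable. An element $f\in K$ is determined by the
function $X\mapsto\chi_X(f)$.
\end{lem}
\begin{proof}
By Lemma \ref{filtration}, for the first claim we only need to consider a
functor $F=\Coker(h^Y\to h^X)$ with $F(T)=0$. Then $F$ is also the cokernel of
$\bar h^Y\to\bar h^X$. The kernel of this morphism is $\bar h^Z$, where $HZ$ is
the cokernel of $HX\to HY$. Hence $[F]=[\bar h^X]-[\bar h^Y]+[\bar h^Z]$.

Suppose that $f=[\bar h^X]-[\bar h^Y]+\sum_i d_i[S_{\tau_i}]$ gives the zero
function. Evaluation at $\tau_i$ shows $d_i=0$. Thus
$\dim\Hom_A(HX,N)=\dim\Hom_A(HY,N)$ for all $N\in\Mod A$. By a theorem of
Auslander \cite{Au} this forces $HX\cong HY$, so $f=0$.
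\end{proof}

From now on we regard $K$ as a group of functions on objects. The point of Lemma
\ref{K} is that a linear relation between dimensions of coherent functors which
holds for all objects also holds for all characters.

We define
$$\|\chi\|=\chi(H)+\sum_{i=1}^n m_{\tau_i}(\chi),\qquad \|X\|=\|\chi_X\|,$$
so that $\|X\|\ge1$ for $X\neq0$. Each $\bar h^X$ embeds in a finite direct sum
of copies of $H$. By Lemma \ref{K} there is thus, for each $F$, a constant $C_F$
with $\chi(F)\le C_F\|\chi\|$ for all $\chi$. This has two consequences. The
sets $\{\chi:\|\chi\|\le c\}$ are compact, and $\sum m_X\chi_X$ with $m_X\ge0$
converges to a character if and only if $\sum m_X\|X\|<\infty$.

For $U$ indecomposable with AR-triangle $U[1]\to E\to U\to U[2]$, and for
$f\in K$, put
$$c_U(f)=f(U[1])-f(E)+f(U).$$
We write $[X:U]$ for the multiplicity of $U$ as a direct summand of $X$. The
next lemma is the triangulated version of a formula of Auslander.

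\begin{lem}\label{defect}
If $X\to Y\to Z\to X[1]$ is a triangle and $F=\Coker(h^Y\to h^X)$, then
$c_U(F)=[X:U]-[Y:U]+[Z:U]$.
\end{lem}
\begin{proof}
Let $L_2F,L_1F,L_0F$ be the homology groups of the complex
$F(U[1])\to F(E)\to F(U)$. Their Euler characteristic is $c_U(F)$. The functor
$L_0$ is right exact and $L_2$ is left exact. Put $t(X)=\Hom(X,U)/\rad(X,U)$.
The defining property of an AR-triangle gives, naturally in $X$,
$$L_0h^X=t(X),\qquad L_1h^X=0,\qquad L_2h^X=t(X[1]).$$
This proves the formula when one of $X,Y,Z$ is zero. After splitting off such
triangles, we may assume that all three morphisms are radical, and hence killed
by $t$.

Let $G=\Coker(h^Z\to h^Y)$, which is also the kernel of $h^X\to h^{Z[-1]}$.
The maps $L_0h^X\to L_0F$ and $L_2G\to L_2h^X$ are bijective. The long exact
sequence of $0\to G\to h^X\to F\to0$ therefore gives $L_1F\cong L_0G$ and
$L_2F\cong L_1G$. Applying the same facts to the rotated triangles, we find
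$L_0F\cong t(X)$, $L_1F\cong t(Y)$ and $L_2F\cong t(Z)$.
\end{proof}

Let $B$ be a band object and let $Y$ be indecomposable. The AR-sequence ending
in $HB$, and Lemma \ref{defect} together with $B[1]\cong B$, give
\begin{equation}\label{cB}
c_B(\bar h^Y)=[Y:B],\qquad c_B\bigl(\Ext^1_\mc(Y,-)\bigr)=2\,[Y:B].
\end{equation}

\section{Currents on $(S,M)$}\label{s3}

\subsection{Geodesics}
Let $\pi=\pi_1(S)$, a free group, and let $\widetilde S$, $\widetilde M$ and
$\widetilde\Gamma$ be the universal cover, its marked points and its
triangulation. The dual graph of $\widetilde\Gamma$ is a tree whose edges are
the internal arcs of $\widetilde\Gamma$. Adding the ends of this tree turns
$\widetilde S$ into a closed disc. Let $\overline M$ be the union of
$\widetilde M$ and the set of ends. It is a compact, totally disconnected subset
of the boundary circle, in which the marked points are isolated. An internal arc
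of $\widetilde\Gamma$ divides the points of $\overline M$ other than its two
endpoints into two compact open sets, which we call its \emph{sides}.

\begin{defn}
A \emph{geodesic} is an unordered pair of distinct points of $\overline M$ which
are not the two endpoints of a boundary segment. Two geodesics \emph{cross} if
their four endpoints are distinct and alternate on the circle. A \emph{current}
on $(S,M)$ is a non-negative $\pi$-invariant Radon measure on the locally
compact space $\mg$ of geodesics. Currents converge if their values on every
compact open set converge.
\end{defn}

A geodesic which is not an arc of $\widetilde\Gamma$ is determined by the arcs
of $\widetilde\Gamma$ which it crosses. These form a finite path, a ray or a
line in the tree, and every such path occurs. A \emph{segment} is a finite
unoriented path in the tree with at least one edge. The group $\pi$ acts freely
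on the segments, and the orbits correspond to the curves outside $\Gamma$.

For a curve $\gamma$, let $\mu_\gamma$ be the sum of the Dirac measures at its
lifts. For a closed curve $b$ which is primitive, define $\mu_b$ in the same
way, and put $\mu_{B_r}=r\mu_b$ for the objects of a tube belonging to $b$. By
additivity this defines $\mu_X$ for all objects $X$.

The \emph{cylinder} $[\sigma]$ of a segment $\sigma$ is the set of geodesics
crossing all arcs of $\sigma$. If $\sigma$ is oriented, its \emph{half-cylinder}
consists of those geodesics in $[\sigma]$ which cross no arc before $\sigma$.
A \emph{basic set} is a cylinder, a half-cylinder, or a single geodesic with
both ends in $\widetilde M$. Each basic set is the set $V\cdot V'$ of all pairs
with one point in $V$ and one in $V'$, where each of $V,V'$ is a side of an arc
or a single marked point.

\begin{lem}\label{basic}
Every compact open subset of $\mg$ is a finite disjoint union of basic sets.
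\end{lem}
\begin{proof}
A polygon $P$ formed by finitely many triangles of $\widetilde\Gamma$ partitions
$\overline M$ into the vertices of $P$ and the outer sides of the internal arcs
bounding $P$. For $P$ large, a given compact open set is a disjoint union of
sets $V\cdot V'$ for distinct parts $V,V'$. Such a set is basic, except when
$V=\{p\}$ and $V'$ is a side of an arc ending at $p$. In that case we subdivide
$V'$ by a larger polygon which contains the finitely many triangles at $p$.
\end{proof}

Choose a lift $a_i$ of each $\tau_i$. We can view $a_i$ both as a segment with
one edge and as a geodesic, and we put
$$\|\mu\|=\sum_{i=1}^n\bigl(\mu([a_i])+\mu(\{a_i\})\bigr).$$
Then $\|\mu_X\|=\|X\|$.

\subsection{Density of curves and the intersection form}
The following two lemmas are well known for interior currents \cite{Bo1,Ka}. We
give proofs which include the marked points.

\begin{lem}\label{dense}
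Every current is uniquely of the form $\mu'+\sum_\gamma m_\gamma\mu_\gamma$,
where $\mu'$ is interior and $\gamma$ runs through the curves. The finite
non-negative combinations of the $\mu_\gamma$ are dense in the space of
currents.
\end{lem}
\begin{proof}
Let $\mg_1$ be the set of geodesics with exactly one end in $\widetilde M$. The
group $\pi$ acts freely on $\mg_1$. For $j\ge1$, let $R_{ij}\subset\mg_1$
consist of the geodesics whose $j$-th crossed arc is $a_i$. For each $j$ the
union of the $R_{ij}$ is a fundamental domain, so $\sum_i\mu(R_{ij})$ does not
depend on $j$. On the other hand $\sum_{i,j}\mu(R_{ij})\le\|\mu\|$. Hence
$\mu(\mg_1)=0$, which proves the first claim.

It remains to approximate an interior current $\mu$. Let
$$\mu_N=\frac1N\sum_\sigma\mu([\sigma])\,\mu_\sigma,$$
where $\sigma$ runs through the finitely many $\pi$-orbits of segments with $N$
edges, regarded as curves. Let $\upsilon$ be a segment with $l\le N$ edges. A
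line containing $\upsilon$ contains exactly $N-l+1$ segments with $N$ edges
which contain $\upsilon$. Therefore
$$\mu_N([\upsilon])=\frac{N-l+1}{N}\,\mu([\upsilon]).$$
The indicator function of a basic set, other than an arc of $\widetilde\Gamma$,
is an integer combination of indicator functions of cylinders, and the arcs of
$\widetilde\Gamma$ have mass zero for $\mu$ and $\mu_N$. Thus $\mu_N\to\mu$ by
Lemma \ref{basic}.
\end{proof}

The group $\pi$ acts freely on the ordered pairs of crossing geodesics. The
\emph{intersection number} $i(\mu,\nu)$ is the $\mu\times\nu$-measure of a
fundamental domain for this action. For curves, $i(\mu_\gamma,\mu_\delta)$ is
the number of lifts of $\delta$ crossing a fixed lift of $\gamma$. This is the
intersection number of Theorem \ref{known}(5).

\begin{lem}\label{continuous}
The symmetric form $i$ is finite and jointly continuous.
\end{lem}
\begin{proof}
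The \emph{overlap} of two crossing geodesics is the set of arcs of
$\widetilde\Gamma$ crossed by both. It is empty or a segment, since the
geodesics have no common endpoint.

Suppose that the arcs crossed by both of two geodesics form exactly the segment
$\sigma$. Whether the geodesics cross depends only on whether each of them turns
left, stops or turns right in the triangles at the two ends of $\sigma$. So the
crossing pairs with overlap $\sigma$ form a compact open set. If the overlap is
empty, then either one geodesic is an arc of $\widetilde\Gamma$ crossed by the
other, or their paths in the tree have exactly one triangle in common. For a
given arc or triangle, these crossing pairs again form a compact open set.

Hence the pairs whose overlap has at most $L$ edges have a compact open
fundamental domain, and their contribution $i_L(\mu,\nu)$ is finite and jointly
continuous. Counting each pair once for every edge of its overlap gives
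$$0\le L\bigl(i(\mu,\nu)-i_L(\mu,\nu)\bigr)\le\sum_{j=1}^n\mu([a_j])\,\nu([a_j])
\le\|\mu\|\,\|\nu\|.$$
So $i_L$ converges to $i$ locally uniformly.
\end{proof}

\section{The classification of characters}\label{s4}

\subsection{The current of a character}
For a compact open set $V\subset\mg$ let $f_V$ be the function
$X\mapsto\mu_X(V)$.

\begin{lem}\label{functors}
If $V$ is a basic set, there is a coherent functor $F$ with
$\dim F(X)=f_V(X)$ for all $X$.
\end{lem}
\begin{proof}
If $V$ consists of one lift of a curve $\gamma$, take $F=S_\gamma$.

For an internal arc $a$ of $\widetilde\Gamma$ lying over $\tau_i$, write
$H_a=\Ext^1_\mc(\tau_i,-)$. Let $X$ be indecomposable. The definition of string
and band modules, read in the universal cover, says that
$$H_a(X)=\bigoplus_{g\in[a]}E_{a,g},\qquad \dim E_{a,g}=\mu_X(\{g\}).$$
A morphism $H_a\to H_{a'}$ given by a corner between $a$ and $a'$ maps $E_{a,g}$
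isomorphically onto $E_{a',g}$ if $g$ crosses $a'$, and to zero otherwise.

Let $\sigma=(b_1,\dots,b_l)$ be an oriented segment. Call a sequence of vectors
$v_j\in H_{b_j}(X)$ compatible if, for each $j<l$, the corner between $b_j$ and
$b_{j+1}$ maps one of $v_j,v_{j+1}$ to the other, according to its direction.
Let $W^+(X)$ be the space of first terms of compatible sequences, and let
$W^-(X)$ be the space of first terms of compatible sequences with $v_l=0$. These
are coherent subfunctors of $H_{b_1}$, since they are built from the $H_{b_j}$
by kernels and images. The compatibility conditions decouple according to $g$.
Thus $W^\pm(X)$ are sums of some of the spaces $E_{b_1,g}$, and such a space
contributes to $W^+/W^-$ precisely when $g\in[\sigma]$. So $F=W^+/W^-$ works for
the cylinder $[\sigma]$.

In the triangle preceding $b_1$ there is at most one corner giving a morphism
out of $H_{b_1}$, and at most one giving a morphism into $H_{b_1}$. Let $Z^+$ be
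the kernel of the former, or $H_{b_1}$ if there is none. Let $Z^-$ be the image
of the latter, or $0$ if there is none. Then $Z^-(X)\subset Z^+(X)$ are again
sums of spaces $E_{b_1,g}$, and such a space contributes to $Z^+/Z^-$ precisely
when $g$ crosses no arc before $b_1$. Therefore
$$F=(Z^+\cap W^+)/(Z^+\cap W^-+Z^-\cap W^+)$$
works for the half-cylinder.
\end{proof}

By Lemmas \ref{basic} and \ref{functors}, all the functions $f_V$ belong to $K$.
Let $K'\subset K$ be the subgroup they generate. Given a character $\chi$, put
$$\mu(\chi)(V)=\chi(f_V).$$
This set function is finitely additive and $\pi$-invariant by Lemma \ref{K}, and
non-negative by Lemmas \ref{basic} and \ref{functors}. As $\mg$ is locally
compact and totally disconnected, it extends uniquely to a Radon measure. We
call $\mu(\chi)$ the \emph{current of} $\chi$. The map $\chi\mapsto\mu(\chi)$ is
linear and continuous, with $\mu(\chi_X)=\mu_X$ and $\|\mu(\chi)\|=\|\chi\|$. So
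the notation will agree with that of the introduction.

\subsection{Recovering a character from its current}

\begin{lem}\label{strings}
The group $K$ is generated by $K'$ and the classes $[\bar h^B]$ of the band
objects $B$. We have $[\bar h^\gamma]\in K'$ for every curve $\gamma$, and
$c_B(f)=0$ for all $f\in K'$ and all band objects $B$.
\end{lem}
\begin{proof}
We use the basis of graph maps from \cite{CB1,Kr1}. The morphisms from a string
module $N$ to a string or band module $N'$ have a basis indexed by the
identifications of a factor string of $N$ with a substring of the word of $N'$
which spans a submodule. If $N'$ is a band module with a block of size $r$, the
word is the doubly infinite periodic one, identifications are taken up to the
period, and each is counted $r$ times.

Let $\gamma\notin\Gamma$ be given by the segment $\sigma$. It follows that
$[\bar h^\gamma]=\sum_\upsilon f_{V(\upsilon)}$. Here $\upsilon$ runs through
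the finitely many subsegments of $\sigma$ which give factor modules, and
$V(\upsilon)$ is the set of geodesics in $[\upsilon]$ which, at each end of
$\upsilon$, either stop or continue through a corner acting towards $\upsilon$.
This set is compact open, so $[\bar h^\gamma]\in K'$. As also
$[S_{\tau_i}]\in K'$, the first claim follows from Lemma \ref{K}. The last claim
holds because $\mu_{B_r}=r\mu_b$ is linear in $r$.
\end{proof}

The class of $\bar h^B$ does not lie in $K'$, by (\ref{cB}). To treat it we use
the positivity of $\chi$.

\begin{prop}\label{bands}
For a band object $B$ and a character $\chi$, the number
$$\chi(\bar h^B)-\sum_{B'}\langle B,B'\rangle\,m_{B'}(\chi)$$
depends only on $B$ and on the current $\mu(\chi)$.
\end{prop}
\begin{proof}
Let $B_1,B_2,\dots$ be the tube of $B$. Put $x_r=\chi(\bar h^{B_r})$ and
$m_r=m_{B_r}(\chi)$. The AR-sequences give exact sequences
$$0\lra\bar h^{B_r}\lra\bar h^{B_{r-1}}\oplus\bar h^{B_{r+1}}\lra\bar h^{B_r}
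\lra S_{B_r}\lra0,$$
so $(x_r-x_{r-1})-(x_{r+1}-x_r)=m_r\ge0$. Since all $x_r$ are non-negative, the
differences $x_r-x_{r-1}$ decrease to a limit $x\ge0$, and
$x_r-x_{r-1}=x+\sum_{s\ge r}m_s$. With $x_0=0$ we obtain
$$x_r=rx+\sum_{s\ge1}\min(r,s)\,m_s,\qquad x=\lim_{r\to\infty}x_r/r .$$
We have to show that $x$ is determined by $\mu(\chi)$.

Let $N$ be the infinite dimensional string module of the periodic word of the
tube, with standard basis $(z_j)_{j\in\ZZ}$ and period $p$. Since $A$ is finite
dimensional, we may assume that $z_0$ is a peak of the word. If $\theta$ is the
automorphism $z_j\mapsto z_{j+p}$, then $HB_r=N/(\theta-\lambda)^rN$ for the
appropriate scalar $\lambda$, and $z_0,\dots,z_{rp-1}$ give a basis of this
quotient. As $z_0$ and $z_{rp}$ are peaks, the vectors $z_1,\dots,z_{rp-1}$ span
a string submodule $H\gamma_r$ of $HB_r$. The quotient is a simple module $E$
which does not depend on $r$. The exact sequence of coherent functors
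$$0\lra\Hom_A(E,H-)\lra\bar h^{B_r}\lra\bar h^{\gamma_r}\lra\Ext^1_A(E,H-)$$
shows that $x_r-\chi(\bar h^{\gamma_r})$ is bounded. Hence
$x=\lim\chi(\bar h^{\gamma_r})/r$, and this is determined by $\mu(\chi)$ by
Lemma \ref{strings}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal Z$ be the closed cone of characters with $m_B=0$ for all band
objects $B$. By Lemma \ref{strings} and Proposition \ref{bands}, the map
$\chi\mapsto\mu(\chi)$ is injective on $\mathcal Z$.

Given a current $\mu$, choose by Lemma \ref{dense} finite combinations
$\sum m_{N,\gamma}\mu_\gamma$ converging to $\mu$. The characters
$\sum m_{N,\gamma}\chi_\gamma$ lie in $\mathcal Z$ and have bounded norm. They
therefore have a cluster point in $\mathcal Z$, and its current is $\mu$.

Thus $\chi\mapsto\mu(\chi)$ is a continuous linear bijection from $\mathcal Z$
to the cone of currents. It preserves the continuous function $\|\cdot\|$, whose
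sublevel sets in $\mathcal Z$ are compact, so it is a homeomorphism. Let
$\mu\mapsto\chi_\mu$ be its inverse. This map sends $\mu_\gamma$ to
$\chi_\gamma$, and it is the only continuous linear map to do so, by Lemma
\ref{dense}. This proves the first assertion and (1).

For any character $\chi$, Lemma \ref{filtration} shows that
$\chi-\sum_Bm_B(\chi)\chi_B$ lies in $\mathcal Z$, which gives the decomposition
in (2). In any such decomposition the coefficient $m_B$ equals $m_B(\chi)$, so
it is unique. The convergence condition was noted in Section \ref{s2}.
\end{proof}

Combining the theorem with Lemma \ref{dense}, we see that every character is
uniquely of the form
\begin{equation}\label{decomp}
\chi=\chi_\mu+\sum_Xm_X(\chi)\,\chi_X,
\end{equation}
where $\mu$ is interior and $X$ runs through all indecomposable objects. An
invariant measure spans an extremal ray if and only if it is ergodic, so
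Corollary \ref{extremal} follows.

We shall also need the following formula.

\begin{cor}\label{formula}
For every character $\chi$ and every $f\in K$,
$$\chi(f)=\chi_{\mu(\chi)}(f)+\sum_{B,B'}c_B(f)\,\langle B,B'\rangle\,m_{B'}(\chi).$$
\end{cor}
\begin{proof}
Both sides are linear in $f$, and the characters $\chi$ and $\chi_{\mu(\chi)}$
have the same current. The formula holds on $K'$ by Lemma \ref{strings}, and for
$f=[\bar h^B]$ by (\ref{cB}) and Proposition \ref{bands}.
\end{proof}

\begin{example}
For a tube belonging to the closed curve $b$, the corollary shows that
$\frac1r\chi_{B_r}$ converges to $\chi_{\mu_b}$, whatever the scalar $\lambda$.
If $S$ is an annulus, the interior currents are the multiples of $\mu_b$, so
this limit is the only extremal character which does not come from an object.
If $S$ is neither a disc nor an annulus, then $\pi$ is a non-abelian free group
and there are uncountably many ergodic interior currents without atoms, up to
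scaling. Each gives an extremal character in which every indecomposable object
has multiplicity zero. It is not proportional to an integral character, because
it takes arbitrarily small positive values on the functors of Lemma
\ref{functors}.
\end{example}

\section{Extensions and laminations}\label{s5}

\begin{proof}[Proof of Theorem \ref{ext}]
For an indecomposable object $Y$ write $e(Y,\chi)=\chi(\Ext^1_\mc(Y,-))$, which
is continuous in $\chi$. By Corollary \ref{formula} and (\ref{cB}),
\begin{equation}\label{eY}
e(Y,\chi)=e(Y,\chi_{\mu(\chi)})+2\sum_{B'}\langle Y,B'\rangle\,m_{B'}(\chi),
\end{equation}
where the sum is absent if $Y$ is a string object. We claim that
\begin{equation}\label{ei}
e(Y,\chi_\mu)=i(\mu_Y,\mu)\quad\text{for every current }\mu .
\end{equation}
Both sides are linear and continuous in $\mu$, so by Lemma \ref{dense} it is
enough to take $\mu=\mu_\gamma$ for a curve $\gamma$. If $Y$ is a string object,
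this is Theorem \ref{known}(5). Together with (\ref{eY}), this case gives
$\dim\Ext^1_\mc(\gamma,X)=i(\mu_\gamma,\mu_X)$ for every object $X$. Taking for
$X$ a band object $Y$ and using the $2$-Calabi-Yau property, we obtain the
remaining case.

Now define $e$ by the formula in the theorem. By (\ref{eY}) and (\ref{ei}) it
extends $\dim\Ext^1_\mc$. The same two equations show that
$$\phi_B(\chi)=\sum_{B'}\langle B,B'\rangle\,m_{B'}(\chi)$$
is continuous in $\chi$. Moreover $\phi_B(\chi)\le\|\chi\|$, because
$\langle B,B'\rangle\le\|B'\|$. For fixed $\chi'$ we have
$\sum_Bm_B(\chi')\le\|\chi'\|$, so the series $\sum_Bm_B(\chi')\phi_B(\chi)$
converges locally uniformly in $\chi$. Hence $e$ is continuous in each variable.
It is unique because the finite non-negative combinations of the $\chi_X$ are
dense, by Theorem \ref{main} and Lemma \ref{dense}.
\end{proof}

For Theorem \ref{rigid} we need an approximation result. Its first step is the
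usual argument with weights on a train track \cite{PH}, and its second step is
the twisting argument of \cite{Y}.

\begin{lem}\label{approx}
Every measured lamination $\mu$ is a limit of non-negative rational combinations
$\sum m_\gamma\mu_\gamma$ in which the $\gamma$ are the internal arcs of a
triangulation.
\end{lem}
\begin{proof}
For each triangle of $\widetilde\Gamma$ and each vertex $p$ of it, let $u_p$ be
the mass of the geodesics crossing both edges at $p$, and let $v_p$ be the mass
of the geodesics which end at $p$ and cross the opposite edge. Let $t_a$ be the
mass of the arc $a$. By invariance these are finitely many numbers, which we
call the coordinates of $\mu$.

If a triangle has vertices $p,q,r$ and $a$ is the edge opposite to $p$, then
$u_q+u_r+v_p=\mu([a])$, where we read $\mu([a])=0$ for a boundary segment. So
these sums agree on the two sides of each internal arc and vanish on the
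boundary. As the support has no crossings, $v_p>0$ implies $u_p=v_q=v_r=0$, and
$t_a>0$ implies $\mu([a])=0$.

We claim that a measured lamination depends continuously on its coordinates. Let
$\sigma=(b_1,\dots,b_l)$ be an oriented segment with $l\ge2$. Put
$w_j=\mu([b_j])$ and $y_j=\mu([b_j,b_{j+1}])$, which are linear functions of the
coordinates. The geodesics of the support which cross $b_j$ are totally ordered
from left to right. Those which also cross $b_{j+1}$ are ordered in the same way
at both arcs. They form an initial part of both orders if $b_j$ and $b_{j+1}$
share their left endpoint, and a final part of both orders otherwise. Starting
from $s_1=0$, put in these two cases respectively
\begin{align*}
s_{j+1}&=s_j, & J_j&=[s_j,\;s_j+y_j],\\
s_{j+1}&=s_j+w_j-w_{j+1}, & J_j&=[s_j+w_j-y_j,\;s_j+w_j].
\end{align*}
Let $q_j$ be the monotone map from $[s_j,s_j+w_j]$ to the geodesics of the
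support crossing $b_j$ which sends Lebesgue measure to $\mu$. For almost all
$x$, the geodesic $q_j(x)$ crosses $b_{j+1}$ if and only if $x\in J_j$, and then
$q_j(x)=q_{j+1}(x)$. Hence $\mu([\sigma])$ is the length of
$J_1\cap\dots\cap J_{l-1}$, which proves the claim.

The non-negative solutions of the linear conditions above which vanish wherever
the coordinates of $\mu$ vanish form a rational cone. An integer point of this
cone is realized by drawing non-crossing pieces in each triangle of $\Gamma$ and
gluing them along the arcs. The result is a system of arcs and simple closed
curves without crossings, whose counting current has the given coordinates. By
the claim we may therefore assume that
$$\mu=\sum_k p_k\mu_{\alpha_k}+\sum_j q_j\mu_{\beta_j},$$
where $p_k,q_j$ are positive integers, and the arcs $\alpha_k$ and the distinct
simple closed curves $\beta_j$ do not cross.

Choose a triangulation $\Gamma'$ containing the $\alpha_k$, and let
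$\mu_{\Gamma'}$ be the sum of the currents of its internal arcs. The numbers
$d_j=i(\mu_{\Gamma'},\mu_{\beta_j})$ are positive integers. Let $N$ be a common
multiple of them, and let $D$ be the product of the $(Nq_j/d_j)$-th powers of
the Dehn twists along the $\beta_j$. Up to a number of edges bounded
independently of $m$, the paths of the arcs of $D^m\Gamma'$ consist, for each
$j$, of $d_j$ runs of $mNq_j/d_j$ turns around $\beta_j$. Thus
$\frac1{mN}\mu_{D^m\Gamma'}$ converges to $\sum q_j\mu_{\beta_j}$. Since $D$
fixes the $\alpha_k$, they belong to each triangulation $D^m\Gamma'$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Crossing is an open condition, so a current $\mu$ is a measured lamination if
and only if $i(\mu,\mu)=0$. By Theorem \ref{ext}, $e(\chi,\chi)=0$ means that
$i(\mu(\chi),\mu(\chi))=0$ and that all $m_B(\chi)$ vanish. Hence (1) and (2)
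are equivalent. These conditions are closed by Lemma \ref{continuous} and hold
for rigid objects, so (3) implies (1). A direct sum of arcs of a triangulation
is rigid, so (2) implies (3) by Lemma \ref{approx} and the continuity of
$\mu\mapsto\chi_\mu$.
\end{proof}

\section{Triangles and smoothings}\label{s6}

For $f\in K$ put $\partial f=\sum_Uc_U(f)\,[U]$. By Lemma \ref{defect} this is a
finite sum, which we view in the split Grothendieck group of $\mc$, and
$$\partial\,[\Coker(h^Y\to h^X)]=[X]-[Y]+[Z]$$
for every triangle $X\to Y\to Z\to X[1]$. Every coherent functor is such a
cokernel. We conclude:

\begin{lem}\label{sub}
A real function $\rho$ on objects which is additive on direct sums is
subadditive if and only if $\rho\circ\partial:K\to\RR$ is a character.\qed
\end{lem}

\subsection{Rank functions}
The shift acts on characters, in such a way that $\chi_X[1]=\chi_{X[1]}$. For
$p\in\widetilde M$ let $p^+$ be the next marked point, in the direction used in
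Theorem \ref{known}(4).

\begin{proof}[Proof of Theorem \ref{rank}]
The map $\chi\mapsto\bigl(Y\mapsto\chi(h^Y)\bigr)$ is a bijection from the
shift-invariant characters to the rank functions. This is \cite[Theorem
A]{CGMZ}, applied to the opposite category and combined with the description of
rank functions on objects in \cite{CL}. For invariant $\chi$ we have
$\chi(h^Y)=e(Y,\chi)$.

The map $p\mapsto p^+$ commutes with $\pi$ and moves the marked points a bounded
distance. It therefore extends to a homeomorphism of $\overline M$ which fixes
the ends. The induced map on currents is continuous, fixes the interior
currents, and sends $\mu_\gamma$ to $\mu_{\gamma[-1]}$. By Theorem \ref{main}
and Lemma \ref{dense} it corresponds to $[-1]$ on characters. So $\chi_\mu$ is
invariant when $\mu$ is interior.

It follows that the character (\ref{decomp}) is invariant if and only if
$m_{X[1]}=m_X$ for all $X$. As $\sum m_X$ is finite, only periodic objects can
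then occur. Together with (\ref{ei}) this gives the formula for $\rho$ and the
uniqueness. Finally, for an AR-triangle $U[1]\to E\to U\to U[2]$ the exact
sequence
$$0\lra S_{U[2]}\lra h^U\lra h^E\lra h^{U[1]}\lra S_{U[1]}\lra0$$
gives $\rho(U[1])-\rho(E)+\rho(U)=2m_U$. This proves the last assertion.
\end{proof}

\subsection{Smoothing inequalities}
Give $\overline M$ the cyclic order in which $p^+$ is the successor of $p$. For
distinct $p,q\in\widetilde M$, let $pq$ be the object defined by a path from $p$
to $q$; it is zero for a boundary segment. If $a,b,c,d$ are distinct marked
points in cyclic order, we call $[a,b)\cdot[c,d)$ a \emph{box}. It contains no
boundary segment and is a compact open subset of $\mg$. Every basic set is a
box, since $\{p\}=[p,p^+)$ and a side of an arc has the form $[p^+,q)$.

\begin{lem}\label{box}
For the box $V=[a,b)\cdot[c,d)$ we have
$$\partial f_V=[ac]+[bd]-[ad]-[bc].$$
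\end{lem}
\begin{proof}
Band objects do not occur in $\partial f_V$, by Lemma \ref{strings}. Let $u$ and
$v$ be the indicator functions of $[a,b)$ and $[c,d)$. Then
$$f_V(pq)=\sum_{g\in\pi}\bigl(u(gp)v(gq)+u(gq)v(gp)\bigr),$$
also when $pq$ is a boundary segment. The AR-triangle ending in a string object
$U=p^+q^+$ is $pq\to p^+q\oplus pq^+\to p^+q^+$. Hence $c_U(f_V)$ is given by
the same sum, with $u$ and $v$ replaced by the functions $x\mapsto u(x)-u(x^+)$
and $x\mapsto v(x)-v(x^+)$. The first of these is $1$ if $x^+=b$, is $-1$ if
$x^+=a$, and is zero otherwise. The second is $1$ if $x^+=d$, is $-1$ if
$x^+=c$, and is zero otherwise. This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Lemma \ref{box}, the inequalities in the theorem say that
$\rho(\partial f_V)\ge0$ for all boxes $V$. The two pairs of opposite sides of a
quadrilateral correspond to the orderings $(a,b,c,d)$ and $(b,c,d,a)$. If $\rho$
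has a subadditive extension, then $\rho\circ\partial$ is a character by Lemma
\ref{sub}, and $\rho(\partial f_V)$ is the mass of $V$ for its current. So the
inequalities hold.

Conversely, assume the inequalities. For $V$ compact open, $\partial f_V$
involves only string objects, so we can define $\mu(V)=\rho(\partial f_V)$. This
is finitely additive and invariant, and it is non-negative by Lemma \ref{basic}.
Thus $\mu$ is a current, and $\rho\circ\partial=\chi_\mu$ on $K'$.

For a band object $B$, the element $\partial[\bar h^B]$ is the sum of $[B]$ and
a combination of string objects, by (\ref{cB}). There is therefore exactly one
value $\rho(B)$ for which $\rho(\partial[\bar h^B])=\chi_\mu(\bar h^B)$. With
these values, $\rho\circ\partial=\chi_\mu$ on all of $K$ by Lemma \ref{strings}.
So the extension is subadditive by Lemma \ref{sub}.

For any subadditive extension, the character $\rho\circ\partial$ has the current
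$\mu$, and its multiplicity at $B_r$ is
$2\rho(B_r)-\rho(B_{r-1})-\rho(B_{r+1})$. By Theorem \ref{main}, these numbers
all vanish if and only if $\rho\circ\partial=\chi_\mu$. This proves the last
assertion.
\end{proof}

\begin{example}\label{lambda}
Take a point of the decorated Teichm\"uller space of $(S,M)$ at which all
boundary segments have lambda length $1$; equivalently, give positive values to
the variables of one cluster \cite{FT}. Every curve $\gamma$ then has a lambda
length $\ell(\gamma)>0$, and the Ptolemy relation
$$\ell(ac)\,\ell(bd)=\ell(ab)\,\ell(cd)+\ell(ad)\,\ell(bc)$$
holds for every quadrilateral in the universal cover. By Theorem \ref{smooth},
$\log\ell$ extends to a subadditive function. If $\ell$ is extended
multiplicatively to direct sums of string objects, we obtain
$$\ell(Y)\le\ell(X)\,\ell(Z)$$
for every triangle $X\to Y\to Z\to X[1]$ of such objects. The associated
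character is $\chi_\mu$, where
$$\mu\bigl([a,b)\cdot[c,d)\bigr)
=\log\Bigl(1+\frac{\ell(ab)\,\ell(cd)}{\ell(ad)\,\ell(bc)}\Bigr).$$
This is the cross-ratio formula for the Liouville current in \cite{Bo2}.
\end{example}

\end{document}
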